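\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cl}{\overline}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Smallness in Topology beyond the Finite Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which spaces are $\lambda$-presentable or $\lambda$-generated in a reflective subcategory of $\Top$? We determine the $\lambda$-presentable objects for every such subcategory and every regular cardinal $\lambda$, and the finitely generated objects for every such subcategory. Among the non-trivial reflective categories of T$_0$-spaces, only $\Top_1$ has a non-empty finitely generated object. This uniqueness fails for every uncountable $\lambda$. Among epireflective subcategories, however, it holds precisely when $\lambda\le 2^{2^{\aleph_0}}$.

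We also extend the table of small spaces of Ad\'amek, Hu\v{s}ek, Rosick\'y and Tholen to all regular cardinals and correct one of its entries: every compact T$_1$-space, countable or not, is finitely small with respect to embeddings in $\Top_1$.
\end{abstract}

\medskip
{\it Keywords:} presentable object, generated object, small object, reflective subcategory, T$_1$-space, ultrafilter, linearly Lindel\"of space.

{\it Mathematics Subject Classification:} 54B30, 18F60, 18A40, 54D10.

\section{\small Introduction}

Let $\lambda$ be an infinite regular cardinal and $\M$ a class of morphisms in a category $\C$. Following Gabriel and Ulmer \cite{GU}, an object $X$ is \emph{$\lambda$-presentable} if $\C(X,-)$ preserves $\lambda$-directed colimits. It is \emph{$\lambda$-generated w.r.t.\ $\M$} if this is so for diagrams whose connecting morphisms lie in $\M$; one omits $\M$ when it is the class of all monomorphisms. A weaker notion goes back to Quillen \cite{Q}: $X$ is \emph{$\lambda$-small w.r.t.\ $\M$} if $\C(X,-)$ preserves the colimits of continuous chains $(Z_i)_{i<\alpha}$ of $\M$-morphisms, for $\alpha$ of cofinality at least $\lambda$. Here \emph{continuous} means that $Z_j=\mathrm{colim}_{i<j}Z_i$ in $\C$ for every limit ordinal $j<\alpha$. For $\lambda=\omega$ the prefix `$\lambda$-' is replaced by `finitely'.

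Ad\'amek, Hu\v{s}ek, Rosick\'y and Tholen \cite{AHRT} studied these notions for $\lambda=\omega$ in $\Top$, in its subcategories $\Top_0$, $\Top_1$, $\Haus$ given by the separation axioms, and in reflective subcategories satisfying additional hypotheses. (We always refer to the arXiv version of that paper.) For general $\lambda$ they repaired the proof of the Gabriel--Ulmer theorem that the $\lambda$-generated objects of $\Top$ are the discrete spaces of cardinality less than $\lambda$.

Their work was continued by Hu\v{s}ek \cite{Hu}. He showed that a reflective class of T$_1$-spaces containing all discrete spaces contains all Hausdorff spaces with finitely many accumulation points, proved a T$_0$-analogue, and derived characterizations of finitely generated spaces in reflective subcategories. We know \cite{Hu} only from its abstract. Accordingly, we claim no novelty for our statements on finitely generated objects in subcategories containing the two-point discrete space. Our concern is with arbitrary $\lambda$, with arbitrary reflective subcategories, and with continuous chains.

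\subsection{\small Small objects in reflective subcategories}

A subcategory of $\Top$ is \emph{non-trivial} if it contains a space with at least two points. Nothing else is assumed in our first theorem. It thus covers, for instance, categories all of whose spaces are connected, such as Herrlich's example discussed in \cite[Remark 7.7]{AHRT}.

\begin{main}\label{A}
Let $\C$ be a non-trivial reflective subcategory of $\Top$, and $\lambda$ an infinite regular cardinal.
\begin{itemize}
\item[\rm(1)] If $\C\not\subseteq\Top_0$, then $\lambda$-presentable and $\lambda$-generated objects coincide. They are the discrete spaces of cardinality less than $\lambda$, unless $\C$ is the category of indiscrete spaces, which is isomorphic to $\Set$.
\item[\rm(2)] If $\C\subseteq\Top_0$, then only the empty space is $\lambda$-presentable.
\item[\rm(3)] If $\C\subseteq\Haus$, then only the empty space is $\lambda$-generated, even w.r.t.\ split monomorphisms.
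\item[\rm(4)] If $\C\subseteq\Top_0$ and $\C\not\subseteq\Top_1$, then only the empty space is $\lambda$-generated.
\item[\rm(5)] The $\lambda$-generated objects of $\Top_1$ are the discrete spaces of cardinality less than $\lambda$.
\end{itemize}
\end{main}

For $\lambda=\omega$, item (2) was proved in \cite[Theorem 3.15]{AHRT} for categories containing all compact metrizable spaces. Item (3), with embeddings in place of split monomorphisms, was proved in \cite[Theorem 7.4]{AHRT} for categories containing the two-point discrete space.

\subsection{\small Small objects in subcategories of $\Top_1$}

There remain the proper subcategories of $\Top_1$, and here the answer depends on $\lambda$. Put $\cc=2^{\aleph_0}$.

\begin{main}\label{B}
Let $\lambda$ be an infinite regular cardinal.
\begin{itemize}
\item[\rm(1)] The empty space is the only $\lambda$-generated object in every non-trivial reflective subcategory $\C\subsetneq\Top_1$ if, and only if, $\lambda=\omega$.
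\item[\rm(2)] The empty space is the only $\lambda$-generated object in every non-trivial epireflective subcategory $\C\subsetneq\Top_1$ if, and only if, $\lambda\le 2^{\cc}$.
\end{itemize}
\end{main}

Theorems \ref{A} and \ref{B} together describe the finitely generated objects of all non-trivial reflective subcategories, and the $\lambda$-generated objects of all non-trivial epireflective ones for $\lambda\le2^\cc$. In the exceptional categories that we construct, all countable objects are $\lambda$-generated, so that non-discrete examples appear. We do not classify all exceptional categories.

\subsection{\small Small spaces w.r.t.\ embeddings}

Call a space \emph{$\lambda$-Lindel\"of} if each of its open covers has a subcover of cardinality less than $\lambda$. Call it \emph{linearly $\lambda$-Lindel\"of} if each increasing open cover $(G_i)_{i<\alpha}$, with $\alpha$ of cofinality at least $\lambda$, has the whole space as a member. For $\lambda=\omega$ both conditions mean compactness: in a non-compact space, well-order an open cover of least cardinality without a finite subcover, and take the unions of its initial segments.

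\begin{main}\label{Cthm}
A space is $\lambda$-small w.r.t.\ embeddings in $\Top_1$ if, and only if, it is linearly $\lambda$-Lindel\"of. In particular, the finitely small objects w.r.t.\ embeddings are the compact T$_1$-spaces.
\end{main}

This corrects \cite[Theorem 6.4(2)]{AHRT}, where countability is asserted to be necessary as well; see Remark \ref{correction}.

The table below summarizes the situation in the four basic categories, for every infinite regular $\lambda$. The sign `$<\lambda$' refers to the cardinality of the space. Except for the entry given by Theorem \ref{Cthm}, the case $\lambda=\omega$ is the table of \cite{AHRT}.

\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
cat. & $\lambda$-pres. & $\lambda$-gener. & $\lambda$-g.\ emb. & $\lambda$-small emb. & $\lambda$-g.\ op.\ emb.\\ \hline
$\Top$ & discr., $<\lambda$ & discr., $<\lambda$ & $<\lambda$ & $<\lambda$ & $\lambda$-Lindel\"of\\ \hline
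$\Top_0$ & empty & empty & $<\lambda$ & $<\lambda$ & $\lambda$-Lindel\"of\\ \hline
$\Top_1$ & empty & discr., $<\lambda$ & $<\lambda$ & lin.\ $\lambda$-Lindel\"of & $\lambda$-Lindel\"of\\ \hline
$\Haus$ & empty & empty & empty & empty & $\lambda$-Lindel\"of
\end{tabular}
\end{center}

\section{\small Points and two-point spaces}

Reflective subcategories $\C$ of $\Top$ are taken to be full and closed under isomorphisms, with reflection maps $r_X:X\to RX$. Such a category is closed under limits and retracts, its monomorphisms are the injective maps, and its colimits are the reflections of those in $\Top$. It is epireflective precisely when it is closed under subspaces; see \cite{AHS}. If it is non-trivial, it contains the empty space (an equalizer of two constant maps), which has all the smallness properties considered here.

We write $D$, $S$, $T$ for the discrete, the Sierpi\'nski and the indiscrete two-point space, and $X_\cof$ for a set $X$ with the cofinite topology. A space is \emph{zero-dimensional} if it has a base of clopen sets; no separation axiom is implied.

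Our negative results rest on the following form of \cite[Proposition 3.10]{AHRT}.

\begin{lemma}\label{point}
Let $\C$ be reflective and $X\in\C$ non-empty. If $\C(X,-)$ preserves the colimit of a diagram in $\C$, then so does the forgetful functor $\C\to\Set$. Equivalently, $r_Z$ is bijective, where $Z$ is the colimit of the diagram in $\Top$.
\end{lemma}

\begin{proof}
The one-point space is a retract of $X$. Hence the forgetful functor is a retract of $\C(X,-)$, and its comparison map is a retract of a bijection. That comparison map is $r_Z$.
\end{proof}

The next two lemmas collect known facts; see \cite[Sections 3 and 7]{AHRT} and, for sober spaces, \cite{NW}.

\begin{lemma}\label{cases}
Let $\C$ be reflective.
\begin{itemize}
\item[\rm(1)] If $\C\not\subseteq\Top_0$, then all $r_X$ are bijective and $\C$ contains all indiscrete spaces. If it contains any other space, it contains all zero-dimensional spaces.
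\item[\rm(2)] If $\C\subseteq\Top_0$ and $\C\not\subseteq\Top_1$, then $\C$ contains all sober spaces.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The space $T$ is a retract of every non-T$_0$-space, so $T\in\C$. All maps into $T$ are continuous. Thus $r_X$ induces a bijection of power sets and is itself bijective. If $X$ carries the initial topology of a family of maps into spaces of $\C$, these maps factorize through $r_X$, which is then a homeomorphism. The empty family gives the indiscrete spaces. If $Y\in\C$ has an open set containing $x$ but not $y$, then $\{(x,y),(y,x)\}$ is a discrete subspace of $Y\times Y$. Hence $D\in\C$, and the last claim follows.

(2) Some space of $\C$ has points $x\ne y$ with $x\in\cl{\{y\}}$. Sending $\cl{\{x\}}$ to $x$ and all other points to $y$ retracts it onto a copy of $S$. So $S\in\C$. A sober space with topology $\tau$ is homeomorphic to the subspace of $S^\tau$ formed by the maps that preserve arbitrary joins and finite meets. This subspace is a joint equalizer of continuous maps $S^\tau\to S$, so it lies in $\C$.
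\end{proof}

We view the colimit in $\Top$ of a directed diagram $(Z_i)$ of monomorphisms as the union $Z$ of the sets $Z_i$, with the final topology. Since the colimit maps are injective, factorizations through them are unique.

\begin{lemma}\label{unions}
In this situation, $Z$ is T$_1$ if all $Z_i$ are. If the connecting maps are embeddings, then each $Z_i$ is a subspace of $Z$, and $Z$ is T$_0$ if all $Z_i$ are. If they are open embeddings, then each $Z_i$ is open in $Z$, and $Z$ is Hausdorff if all $Z_i$ are.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose that the connecting maps are embeddings and that $F$ is closed in $Z_i$. The union of the closures of $F$ in the spaces $Z_j$, $j\ge i$, meets each such $Z_j$ in the closure of $F$ there. So it is a closed subset of $Z$ with trace $F$ on $Z_i$. For open embeddings, $Z_i$ is open in every $Z_j$ with $j\geq i$, hence in $Z$. The claims on separation follow because any two points lie in a common $Z_i$.
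\end{proof}

Finally, given a set $X$ of cardinality at least $\lambda$, we choose distinct points $x_j\in X$ for $j<\lambda$ and put
\[ X(i)=X\setminus\{x_j\mid i\le j<\lambda\}\qquad(i<\lambda). \]
These proper subsets form a continuous chain \emph{of sets} with union $X$.

\section{\small Smallness in $\Top$}

Directed diagrams of well-separated spaces can have indiscrete colimits; see \cite[p.~422]{Du} and \cite[Example 3.13]{AHRT}. We need a version that can be built from any given space.

\begin{example}\label{power}
For a space $E$ and $\alpha<\lambda$, let $E_\alpha$ be the set $E^\lambda$ with the initial topology of the projections $p_i:E^\lambda\to E$, $\alpha\le i<\lambda$. The identity maps form a $\lambda$-chain, and its colimit in $\Top$ is indiscrete.

Indeed, let $G\neq\emptyset$ be open in every $E_\alpha$. Then $G$ contains a non-empty basic open set of $E_0$, which restricts only coordinates below some $\alpha<\lambda$. Being open in $E_\alpha$, the set $G$ is invariant under all changes of these coordinates. Hence $G=E^\lambda$.
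\end{example}

\begin{proof}[Proof of Theorem \ref{A}(1)]
By Lemma \ref{cases} we may assume that $\C$ contains all zero-dimensional spaces. As all reflection maps are bijective, colimits in $\C$ have the same underlying sets as in $\Top$. So discrete spaces of cardinality less than $\lambda$ are $\lambda$-presentable.

Let $X$ be $\lambda$-generated, and let $E$ be the discrete space on the same set. The spaces $E_\alpha$ are zero-dimensional, so Example \ref{power} takes place in $\C$. The diagonal map from $X$ into the indiscrete colimit is continuous, and therefore it is continuous as a map into some $E_\alpha$. Composing with $p_\alpha$ shows that the identity $X\to E$ is continuous. Thus $X$ is discrete. It is then the $\lambda$-directed colimit of its subspaces of cardinality less than $\lambda$, and must be one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Take $E\in\C$ with at least two points. The powers $E^{[\alpha,\lambda)}$, $\alpha<\lambda$, with their projections form a $\lambda$-chain in $\C$. Let $L$ be its colimit in $\C$. The colimit map $E^\lambda\to L$ is continuous on every $E_\alpha$. By Example \ref{power} it is constant, because $L$ is T$_0$. But no connecting map merges two distinct constant sequences. So the forgetful functor does not preserve this colimit, and Lemma \ref{point} applies.
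\end{proof}

The following is proved as in the finite case \cite[Theorem 3.8]{AHRT}.

\begin{proposition}\label{easy}
\begin{itemize}
\item[\rm(1)] In $\Top$, $\Top_0$ and $\Top_1$, every space of cardinality less than $\lambda$ is $\lambda$-generated w.r.t.\ embeddings. In $\Top$, no other space is $\lambda$-small w.r.t.\ embeddings.
\item[\rm(2)] In $\Top$, $\Top_0$, $\Top_1$ and $\Haus$, the $\lambda$-generated objects w.r.t.\ open embeddings are the $\lambda$-Lindel\"of spaces.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{unions}, all the colimits $Z=\bigcup Z_i$ in question are formed in $\Top$.

(1) A subset of $Z$ of cardinality less than $\lambda$ lies in one of the subspaces $Z_i$. If $|X|\ge\lambda$, the indiscrete spaces on the sets $X(i)$ form a continuous chain. The identity map from $X$ to its indiscrete colimit factorizes through none of them.

(2) For $f:X\to Z$, the sets $f^{-1}(Z_i)$ form a $\lambda$-directed open cover of $X$. It contains $X$ if $X$ is $\lambda$-Lindel\"of. Conversely, given any open cover of $X$, the unions of fewer than $\lambda$ of its members form a $\lambda$-directed diagram of open embeddings with colimit $X$.
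\end{proof}

\section{\small Smallness in $\Haus$}

A reflection may destroy embeddings, but it preserves split monomorphisms. We therefore look for a diagram of split monomorphisms with a non-Hausdorff colimit. For $\lambda=\omega$, the colimit below is essentially the Arens space with one additional point.

\begin{example}\label{arens}
Take new points $a$, $b$ and $c_i$ ($i<\lambda$). For $\alpha<\lambda$ and $g:\lambda\to\lambda$, let $Z_{\alpha,g}$ be the topological sum of the following pieces:
\begin{gather*}
\{c_i\}\cup(\{i\}\times\lambda)\quad\text{for each }i<\alpha,\\
\{a\}\cup\{c_i\mid \alpha\le i<\lambda\},\qquad
\{b\}\cup\{(i,k)\mid \alpha\le i<\lambda,\ k<g(i)\}.
\end{gather*}
In each piece, the neighbourhoods of the point listed first are the sets that contain it and omit fewer than $\lambda$ points of the piece. All other points are isolated. These spaces are Hausdorff and zero-dimensional.

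The pairs $(\alpha,g)$, ordered componentwise and pointwise, form a $\lambda$-directed poset. For $(\alpha,g)\le(\alpha',g')$ the inclusion $Z_{\alpha,g}\to Z_{\alpha',g'}$ is continuous. It has a retraction: send a point $(i,k)\notin Z_{\alpha,g}$ to $c_i$ if $i<\alpha'$, and to $b$ otherwise. This map is the identity near $a$ and near $c_i$ for $i<\alpha$. It is constant near $c_i$ for $\alpha\le i<\alpha'$. It is continuous at $b$ because it sends each point of the piece of $b$ to itself or to $b$.

Let $Z$ be the colimit in $\Top$, and let $G\ni a$ and $H\ni b$ be open in $Z$. For all large $i$ the set $G$ contains $c_i$, and hence some point $(i,k_i)$. Choose $g$ with $g(i)>k_i$ for these $i$. Since $H$ is open in $Z_{0,g}$, it contains $(i,k_i)$ for all large $i$. So $a$ and $b$ have no disjoint neighbourhoods in $Z$.
\end{example}

\begin{proof}[Proof of Theorem \ref{A}(3)]
The spaces $RZ_{\alpha,g}$ form a $\lambda$-directed diagram of split monomorphisms in $\C$ with colimit $RZ$. The images of $a$ and $b$ coincide in the Hausdorff space $RZ$. They are distinct in every $RZ_{\alpha,g}$: a clopen set separates $a$ from $b$ in $Z_{\alpha,g}$, and so does a continuous map into any space of $\C$ with at least two points. Now apply Lemma \ref{point}.
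\end{proof}

\begin{remark}
The diagram above also lies in the reflective category of all zero-dimensional spaces, which contains $T$. In its colimit there, $\{a,b\}$ is an indiscrete subspace. The resulting map from $T$ factorizes through no $Z_{\alpha,g}$. Thus $T$ is not finitely generated w.r.t.\ embeddings in that category, and \cite[Corollary 7.6]{AHRT} needs an additional hypothesis.
\end{remark}

For continuous chains it suffices to lengthen Herrlich's example \cite{He}, presented in \cite[Example 4.1]{AHRT}.

\begin{proposition}
In $\Haus$, only the empty space is $\lambda$-small w.r.t.\ embeddings.
\end{proposition}

\begin{proof}
Take a Hausdorff space $C$ with disjoint closed sets $A,B$ that have no disjoint neighbourhoods. Let $X=\{a,b\}\cup(\lambda\times C)$. Declare $G\subseteq X$ open if each slice $G_i=\{c\mid(i,c)\in G\}$ is open in $C$ and the following holds:
\begin{itemize}
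\item[$(*)$] if $a\in G$, then $A\subseteq G_i$ for all large $i$; if $b\in G$, then $B\subseteq G_i$ for all large $i$.
\end{itemize}
The points $a,b$ have no disjoint neighbourhoods. For $m<\lambda$ consider the subspace
\[X_m=\{a,b\}\cup(\lambda\times(A\cup B))\cup(m\times C).\]
A subset $G$ of $X_m$ is open precisely when it satisfies $(*)$, and $G_i$ is open in $C$ for $i<m$ and open in $A\cup B$ for $i\ge m$. Hence the chain $(X_m)$ is continuous in $\Top$, with colimit $X$. Each $X_m$ is Hausdorff, since $A$ and $B$ are clopen in $A\cup B$. So the chain is continuous in $\Haus$ too. As $r_X$ merges $a$ and $b$, Lemma \ref{point} applies.
\end{proof}

\section{\small Smallness in $\Top_0$}

We use a transfinite variant of \cite[Example 5.2]{AHRT}, arranged so that its stages are sober.

\begin{example}\label{sober}
Let $Z=\{a,b\}\cup\{x_i,y_i\mid i<\lambda\}$. For $\alpha<\lambda$, let $Z_\alpha$ be the space on this set whose open sets $G$ satisfy:
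\begin{itemize}
\item[1.] if $a\in G$, then $x_i\in G$ for all large $i$; if $b\in G$, then $y_i\in G$ for all large $i$;
\item[2.] for $i<\alpha$, if $x_i\in G$, then $b\in G$; and if $y_i\in G$, then $a\in G$.
\end{itemize}
The identity maps form a $\lambda$-chain. In $Z_\alpha$ all points $x_i,y_i$ are closed, those with $i\ge\alpha$ are also open, and
\[\cl{\{a\}}=\{a\}\cup\{y_i\mid i<\alpha\},\qquad \cl{\{b\}}=\{b\}\cup\{x_i\mid i<\alpha\}.\]
In particular, $Z_\alpha$ is T$_0$. An irreducible closed set $F$ containing a clopen point is a singleton. Any other such $F$ lies in $\cl{\{a\}}$ or in $\cl{\{b\}}$, say in the latter. If $b\in F$, then $F=\cl{\{b\}}$. If $b\notin F$, then all subsets of $F$ are closed, so $F$ is a singleton. Thus $Z_\alpha$ is sober.

In the colimit, an open set containing $a$ contains some $x_i$ and hence, being open in $Z_{i+1}$, also $b$. By symmetry, $\{a,b\}$ is an indiscrete subspace.
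\end{example}

\begin{proof}[Proof of Theorem \ref{A}(4)]
By Lemma \ref{cases}(2), this chain of monomorphisms lies in $\C$. The reflection of its colimit merges $a$ and $b$, so Lemma \ref{point} applies.
\end{proof}

For $\lambda=\omega$, the next result is proved in \cite[Theorem 5.1]{AHRT} by means of Ramsey's Theorem. We use an embedding into a power of $S$ instead, which works for all $\lambda$.

\begin{theorem}
In $\Top_0$, a space is $\lambda$-small (or $\lambda$-generated) w.r.t.\ embeddings if, and only if, its cardinality is less than $\lambda$.
\end{theorem}

\begin{proof}
By Proposition \ref{easy}, it suffices to show that a T$_0$-space $(X,\tau)$ with $|X|\ge\lambda$ is not $\lambda$-small. Let $I$ be the disjoint union of $\tau$ and $\omega$. Identify $S^I$ with the power set of $I$; the sets ${\uparrow}s=\{z\mid s\subseteq z\}$, for $s\subseteq I$ finite, form a base. Embed $X$ in $S^I$ by $x\mapsto\{G\in\tau\mid x\in G\}\cup\omega$. Then $X$ is disjoint from the set $\Phi$ of finite subsets of $I$. For $Y\subseteq X$, let $Y^+$ be the subspace $Y\cup\Phi$ of $S^I$.

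We claim that $Y^+=\mathrm{colim}\,Y_i^+$ whenever $Y$ is a directed union of sets $Y_i$. Let $G\subseteq Y^+$ have an open trace on every $Y_i^+$, and let $y\in G\cap Y_i^+$. There is a finite $s\subseteq y$ with ${\uparrow}s\cap Y_i^+\subseteq G$, and in particular $s\in G$. For every $j$, the set $G\cap Y_j^+$ is open in $Y_j^+$ and contains $s$. Hence it contains ${\uparrow}s\cap Y_j^+$. So ${\uparrow}s\cap Y^+\subseteq G$, and $G$ is open.

Consequently the spaces $X(i)^+$, $i<\lambda$, form a continuous chain of embeddings with colimit $X^+$. The inclusion $X\to X^+$ factorizes through none of them.
\end{proof}

\section{\small Smallness in $\Top_1$}

\begin{proof}[Proof of Theorem \ref{A}(5)]
Discrete spaces of cardinality less than $\lambda$ are $\lambda$-generated by Lemma \ref{unions}. Conversely, let $X$ be $\lambda$-generated. For $\alpha<\lambda$, let $Y_\alpha$ be the disjoint union $X+\lambda$, with those sets $G$ open that satisfy:
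\begin{itemize}
\item[1.] if $G$ meets $X$, then $G$ contains all large $i<\lambda$;
\item[2.] if $G$ contains some $i<\alpha$, then $X\setminus G$ is finite.
\end{itemize}
These are T$_1$-spaces, and the identity maps form a $\lambda$-chain. An open set of the colimit that meets $X$ contains some $i<\lambda$, and hence all but finitely many points of $X$. So the inclusion of $X$ into the colimit is continuous, and therefore the inclusion into some $Y_\alpha$ is continuous. Since $\{x\}\cup[\alpha,\lambda)$ is open in $Y_\alpha$ for every $x\in X$, the space $X$ is discrete. As in Section 3, it follows that $|X|<\lambda$.
\end{proof}

\begin{proposition}
In $\Top_1$, a space is $\lambda$-generated w.r.t.\ embeddings if, and only if, its cardinality is less than $\lambda$.
\end{proposition}

\begin{proof}
One direction is in Proposition \ref{easy}. Let $|X|\ge\lambda$. If $\lambda>\omega$, let $\mathcal I$ consist of the subsets of $X$ of cardinality less than $\lambda$. If $\lambda=\omega$, let it consist of the subsets outside a fixed free ultrafilter. In both cases $\mathcal I$ is a $\lambda$-directed cover of $X$ by proper subsets, and every infinite set has an infinite subset in $\mathcal I$.

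If $P\subsetneq X$ is infinite, take such a subset of $P$ and add a point outside $P$. This gives $Y\in\mathcal I$ such that $P\cap Y$ is not closed in $Y_\cof$. Hence $X_\cof$ is the colimit of the spaces $Y_\cof$, $Y\in\mathcal I$. The identity $X\to X_\cof$ factorizes through none of them.
\end{proof}

We turn to continuous chains. Call an embedding $Y\subseteq Y'$ \emph{saturated} if the closure of each point of $Y'\setminus Y$ misses $Y$. Open embeddings are saturated, and so are all embeddings between T$_1$-spaces.

It is known that compact spaces are finitely small w.r.t.\ closed T$_1$ inclusions \cite[Proposition 2.4.2]{Ho}. Dugger and Isaksen \cite[Appendix A]{DI} dispense with closedness for $\omega$-chains, using what they call relatively T$_1$ inclusions. In a long chain of non-closed embeddings, a sequence that is closed at a limit stage may acquire accumulation points later. We therefore work with a transversal of the whole chain, rather than with a sequence.

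\begin{lemma}\label{transversal}
Let $(Z_i)_{i<\alpha}$ be a continuous chain of saturated embeddings in $\Top$ with colimit $Z$. If $A\subseteq Z$ has at most one point in each $Z_{i+1}\setminus Z_i$, then
\[\cl{A\setminus Z_i}\cap Z_i=\emptyset\qquad\text{for all }i<\alpha.\]
\end{lemma}

\begin{proof}
Put $Z_\alpha=Z$ and $A_{i,j}=(A\cap Z_j)\setminus Z_i$ for $i\le j\le\alpha$. All $Z_j$ are subspaces of $Z$, and closures are taken in $Z$. We prove by induction on $j$ that $\cl{A_{i,j}}\cap Z_i=\emptyset$ for all $i\le j$. This is trivial when $i=j$.

For the successor step, $A_{i,j+1}$ arises from $A_{i,j}$ by adding at most one point of $Z_{j+1}\setminus Z_j$. The closure of that point misses $Z_j$, and hence $Z_i$.

Let $j$ be a limit ordinal and $i<j$. Put
\[F=Z_j\cap\bigcup_{i\le k<j}\cl{A_{i,k}}.\]
For $i\le l\le k<j$ we have $A_{i,k}=A_{i,l}\cup A_{l,k}$, and $\cl{A_{l,k}}$ misses $Z_l$ by the induction hypothesis. Therefore
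\[F\cap Z_l=\cl{A_{i,l}}\cap Z_l\qquad(i\le l<j).\]
Since $Z_j$ is the colimit of these $Z_l$, the set $F$ is closed in $Z_j$. It contains $A_{i,j}$, and the case $l=i$ shows that it misses $Z_i$. Thus $\cl{A_{i,j}}\cap Z_i=\emptyset$.
\end{proof}

The next theorem contains Theorem \ref{Cthm}.

\begin{theorem}\label{linear}
The following conditions on a space $X$ are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ is linearly $\lambda$-Lindel\"of;
\item[\rm(ii)] $X$ is $\lambda$-small w.r.t.\ saturated embeddings in $\Top$;
\item[\rm(iii)] $X$ is $\lambda$-small w.r.t.\ open embeddings in $\Top$.
\end{itemize}
If $X$ is T$_1$, they are also equivalent to:
\begin{itemize}
\item[\rm(iv)] $X$ is $\lambda$-small w.r.t.\ embeddings in $\Top_1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Take a chain as in Lemma \ref{transversal}, with $\alpha$ of cofinality at least $\lambda$, and a continuous map $f:X\to Z$. Since the $Z_i$ are subspaces, we need only show that $f(X)$ lies in one of them. Suppose it does not. Form $A$ by choosing one point from each non-empty set $f(X)\cap(Z_{i+1}\setminus Z_i)$. By continuity of the chain, every point outside $Z_0$ first appears at a successor stage. Hence $A\setminus Z_i\ne\emptyset$ for all $i$.

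The open sets $G_i=Z\setminus\cl{A\setminus Z_i}$ increase with $i$, and $Z_i\subseteq G_i$ by the lemma. So the sets $f^{-1}(G_i)$ form an increasing open cover of $X$. None of them is $X$, because $A\subseteq f(X)$. This contradicts (i).

Clearly (ii) implies (iii). By Lemma \ref{unions} it also implies (iv).

Finally, let $(G_i)_{i<\alpha}$ be an increasing open cover of $X$, with $\alpha$ of cofinality at least $\lambda$. The subspaces $\bigcup_{j<i}G_j$ form a continuous chain of open embeddings with colimit $X$. Under (iii) or (iv), the identity of $X$ factorizes through one of them, which gives (i).
\end{proof}

\begin{remark}\label{correction}
(1) In particular, $[0,1]$ is finitely small w.r.t.\ embeddings in $\Top_1$, contrary to \cite[Theorem 6.4(2)]{AHRT}. The argument there writes an uncountable space $X_\cof$ as the union of a continuous chain of proper subsets. The corresponding chain of subspaces is not continuous, however. For example, the colimit of the finite subspaces $\{0,\dots,n\}$ of $\omega_\cof$ is discrete.

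(2) There are linearly Lindel\"of Tychonoff spaces that are not Lindel\"of \cite{Mi}. So for $\lambda=\omega_1$, smallness and generation w.r.t.\ open embeddings differ, whereas they agree for $\lambda=\omega$.
\end{remark}

\section{\small Smallness in reflective subcategories of $\Top_1$}

We now prove Theorem \ref{B}. Two ideas come from \cite[Theorems 6.2 and 7.1]{AHRT}: cofinite spaces serve as test objects, and a T$_1$-topology is approximated by making more and more ultrafilters converge. Building directed approximations from spaces with finitely many accumulation points is also the method of \cite{Hu}.

\begin{lemma}\label{cofinite}
Let $\C\subseteq\Top_1$ be reflective. Suppose that for every uncountable cardinal $\kappa$ there is a continuous injection $e:\kappa_\cof\to M$ with $M\in\C$. Then $\C=\Top_1$.
\end{lemma}

\begin{proof}
Let $X$ be a T$_1$-space, and take an uncountable $\kappa>|X|,|RX|$. Every map into $\kappa_\cof$ with closed fibres is continuous.

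For a non-empty closed set $F\subseteq X$, choose $f:X\to\kappa_\cof$ having $F$ as one fibre and all other non-empty fibres singletons. Since $ef$ factorizes through $r_X$ and $M$ is T$_1$, the set $F$ is the preimage of a closed subset of $RX$. Hence $r_X$ is an embedding.

If some $z\in RX$ were outside its image, we could take two injections $RX\to\kappa_\cof$ differing exactly at $z$. Composing with $e$ would give two distinct continuous maps $RX\to M$ that agree on $X$, which is impossible. So $r_X$ is a homeomorphism.
\end{proof}

The bound $2^\cc$ enters through the next lemma. We use Posp\'{\i}\v{s}il's theorem that a set of infinite cardinality $\mu$ carries $2^{2^\mu}$ ultrafilters all of whose members have cardinality $\mu$; see \cite[Theorem 7.6]{Je}.

\begin{lemma}\label{ultra}
Let $\lambda\le2^\cc$, and let $\kappa$ be an uncountable cardinal. There are a set $W$ of free ultrafilters on $\kappa$ and maps $p:W\to\kappa$, $q:W\to\lambda$ with the following property. For every infinite $B\subsetneq\kappa$ there is $k\in\kappa\setminus B$ such that, for each $i<\lambda$, some $u\in W$ satisfies
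\[B\in u,\qquad p(u)=k,\qquad q(u)=i.\]
\end{lemma}

\begin{proof}
Fix a maximal almost disjoint family $\mathcal A$ of countably infinite subsets of $\kappa$. For $A\in\mathcal A$, there are at most $2^\cc$ triples $(B,k,i)$ with $B\subseteq A$ infinite, $k<\omega_1$ and $i<\lambda$. Each such $B$ belongs to $2^\cc$ free ultrafilters. By a recursion of length at most $2^\cc$, assign distinct free ultrafilters $u\ni B$ to these triples, and put $p(u)=k$, $q(u)=i$. By almost disjointness, different members of $\mathcal A$ give different ultrafilters.

Next, let $\mu<\kappa$ be an uncountable cardinal. The pairs $(k,i)$ with $k<\kappa$, $|k|=\mu$ and $i<\lambda$ number at most $\mu^+\cdot\lambda\le2^{2^\mu}$. Assign to them distinct ultrafilters $u$ that contain the set $\mu$ and no set of smaller cardinality. Again put $p(u)=k$, $q(u)=i$. The least cardinality of a member distinguishes these ultrafilters from those chosen for other $\mu$ or in the first step. Let $W$ consist of all the chosen ultrafilters.

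Given an infinite $B\subsetneq\kappa$, let $k$ be the least element of $\kappa\setminus B$. If $k<\omega_1$, choose $A\in\mathcal A$ with $A\cap B$ infinite and use the triples $(A\cap B,k,i)$. Otherwise $\mu=|k|$ is uncountable and $\mu\subseteq B$, and we use the pairs $(k,i)$.
\end{proof}

\subsection{\small Arbitrary reflective subcategories}

An arbitrary $\C$ need not contain any discrete space with more than one point. We shall build the required diagram from the reflections of discrete spaces instead.

\begin{theorem}\label{finite}
If a non-trivial reflective subcategory $\C\subseteq\Top_1$ has a non-empty finitely generated object, then $\C=\Top_1$.
\end{theorem}

\begin{proof}
By Lemma \ref{point}, the forgetful functor preserves directed colimits of monomorphisms.

(1) For a set $Y$, let $\eta_Y:Y\to FY$ be the reflection of the discrete space $Y$. It is injective because $\C$ is non-trivial. We claim:
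\begin{itemize}
\item[$(\dagger)$] if $Y\ne\emptyset$ and $m\ne m'$ in $FY$, there is a finite $A\subseteq Y$ such that $Fg(m)\ne Fg(m')$ for every map $g:Y\to Y'$ that is injective on $A$.
\end{itemize}
Indeed, $FY$ is the directed colimit in $\C$ of the spaces $FA$, for $A\subseteq Y$ finite and non-empty, and the connecting maps are split monomorphisms. So $m$ and $m'$ come from a common $FA$. If $g$ is injective on $A$, then $g|_A$ is a split monomorphism, and hence so is $F(g|_A)$. This proves $(\dagger)$.

(2) Fix an uncountable cardinal $\kappa$, and take $W$ and $p$ from Lemma \ref{ultra}, with $\lambda=\omega$. For a finite set $\Sigma\subseteq W$, let $P_\Sigma$ be the set of all partitions $\pi$ of $\kappa$ such that, for each $u\in\Sigma$, the block containing $p(u)$ belongs to $u$. We regard $\pi$ as the set of its blocks. If $\pi$ refines $\pi'$, there is a canonical map $\pi\to\pi'$. Put
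\[M_\Sigma=\lim_{\pi\in P_\Sigma}F\pi\ \in\ \C.\]
Its points are the compatible families $m=(m_\pi)_{\pi\in P_\Sigma}$. For $\Sigma\subseteq\Sigma'$ we have $P_{\Sigma'}\subseteq P_\Sigma$, and restriction of families gives a continuous map $M_\Sigma\to M_{\Sigma'}$.

(3) These maps are injective. It suffices to treat $\Sigma'=\Sigma\cup\{v\}$ with $v\notin\Sigma$. Let $m\ne m'$ in $M_\Sigma$, and choose $\pi\in P_\Sigma$ with $m_\pi\ne m'_\pi$. Since $v$ is free and differs from every $u\in\Sigma$, there is $V\in v$ that belongs to no $u\in\Sigma$ and contains no point $p(u)$ with $u\in\Sigma'$. Refine $\pi$ by turning each point of $V$ into a singleton block. The new partition, again called $\pi$, still lies in $P_\Sigma$ and still satisfies $m_\pi\ne m'_\pi$.

Let $A\subseteq\pi$ be the finite set of blocks provided by $(\dagger)$. The set $V'=\{x\in V\mid\{x\}\notin A\}$ belongs to $v$. Obtain $\pi'$ from $\pi$ by uniting all blocks $\{x\}$, $x\in V'$, with the block containing $p(v)$. Then $\pi'\in P_{\Sigma'}$. At most one of the united blocks lies in $A$, so the map $\pi\to\pi'$ is injective on $A$. By $(\dagger)$ we get $m_{\pi'}\ne m'_{\pi'}$, as required.

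(4) Let $M$ be the colimit in $\C$ of the directed diagram $(M_\Sigma)$. By (3) and our hypothesis, its colimit maps are injective. Define $e_\Sigma:\kappa\to M_\Sigma$ by letting $e_\Sigma(x)_\pi$ be the image under $\eta_\pi$ of the block containing $x$. These maps are compatible and yield a single map $e:\kappa\to M$. The partition into singletons shows that $e_\emptyset$ is injective. Hence $e$ is injective.

For $u\in\Sigma$, every coordinate of $e_\Sigma$ is constant on a member of $u$ that contains $p(u)$. So the image of $u$ under $e_\Sigma$ converges to $e_\Sigma(p(u))$. It follows that the image of each $u\in W$ under $e$ converges to $e(p(u))$.

Now let $H\subseteq M$ be closed, and put $B=e^{-1}(H)$. Then $p(u)\in B$ whenever $B\in u\in W$. By Lemma \ref{ultra}, the set $B$ is finite or equal to $\kappa$. Thus $e:\kappa_\cof\to M$ is continuous, and Lemma \ref{cofinite} completes the proof.
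\end{proof}

\subsection{\small Epireflective subcategories}

\begin{example}\label{chain}
Let $\lambda\le2^\cc$, and take $\kappa,W,p,q$ as in Lemma \ref{ultra}. We construct a $\lambda$-chain of zero-dimensional Hausdorff spaces $Z_\alpha$ on the disjoint union $\kappa+W$. For $B\subseteq\kappa$ and $\alpha\le\beta<\lambda$ put
\[N_\alpha(B,\beta)=B\cup\{u\in W\mid q(u)<\alpha,\ B\in u\}\cup\{u\in W\mid q(u)\ge\beta,\ p(u)\in B\}.\]
Since $N_\alpha(\kappa,\alpha)=\kappa+W$ and
\[N_\alpha(B,\beta)\cap N_\alpha(B',\beta')=N_\alpha(B\cap B',\max\{\beta,\beta'\}),\]
these sets, together with the singletons $\{u\}$ for $q(u)\ge\alpha$, form a base of a topology. This defines $Z_\alpha$.

The basic sets are clopen. Indeed, the complement of $N_\alpha(B,\beta)$ is the union of $N_\alpha(\kappa\setminus B,\beta)$ and some basic singletons. The complement of a basic singleton $\{u\}$ is the union of $N_\alpha(\kappa,q(u)+1)$ and some basic singletons. The members of $W$ are free and distinct, so the basic sets separate points. Thus $Z_\alpha$ is zero-dimensional and Hausdorff.

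For $\alpha\le\gamma\le\beta$ we have
\[N_\gamma(B,\beta)=N_\alpha(B,\beta)\cup\{u\mid\alpha\le q(u)<\gamma,\ B\in u\}.\]
So the identity $Z_\alpha\to Z_\gamma$ is continuous. Let $Z$ be the colimit of this chain in $\Top$.

We claim that the inclusion $\kappa_\cof\to Z$ is continuous. Otherwise there is a closed set $H\subseteq Z$ for which $B=H\cap\kappa$ is an infinite proper subset of $\kappa$. Lemma \ref{ultra} gives $k\in\kappa\setminus B$ and ultrafilters $u_i\in W$ with $B\in u_i$, $p(u_i)=k$ and $q(u_i)=i$, for all $i<\lambda$. Every basic neighbourhood of $u_i$ in $Z_{i+1}$ contains a member of $u_i$, and hence meets $B$. So $u_i\in H$ for all $i$. Every basic neighbourhood $N_0(B',\beta)$ of $k$ in $Z_0$ contains $u_\beta$. So $k\in H$, a contradiction.
\end{example}

\begin{theorem}\label{epi}
Let $\lambda\le2^\cc$. If a non-trivial epireflective subcategory $\C\subseteq\Top_1$ has a non-empty $\lambda$-generated object, then $\C=\Top_1$.
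\end{theorem}

\begin{proof}
The category $\C$ contains $D$, and therefore all zero-dimensional Hausdorff spaces. So it contains the chain of Example \ref{chain}, for every uncountable $\kappa$. By Lemma \ref{point}, the map $r_Z$ is bijective. We obtain a continuous injection $\kappa_\cof\to RZ$, and Lemma \ref{cofinite} applies.
\end{proof}

\subsection{\small The bounds are sharp}

Call an ultrafilter \emph{countably supported} if it has a countable member.

\begin{example}
Let $\mathcal H$ be the category of spaces in which every countably supported ultrafilter has at most one limit. (For weak Hausdorff conditions of this kind, see \cite{DG}.) Let $\mathcal K$ be the category of spaces in which every such ultrafilter has exactly one limit. Considering principal ultrafilters, we see that $\mathcal K\subseteq\mathcal H\subseteq\Top_1$. Both categories contain all compact Hausdorff spaces, and neither contains $\omega_\cof$.

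Both are closed under products. The category $\mathcal H$ is also closed under subspaces, so it is epireflective.

A subspace of $X\in\mathcal K$ lies in $\mathcal K$ if it contains the limits in $X$ of its countably supported ultrafilters. This is the case for equalizers of maps in $\mathcal K$, so $\mathcal K$ is closed under limits. Moreover, adjoining such limits $\omega_1$ times places any subset $A\subseteq X$ in a subspace that lies in $\mathcal K$ and has cardinality at most $(|A|+2^\cc)^{\aleph_0}$. This is the solution set condition, so $\mathcal K$ is reflective by the Adjoint Functor Theorem.
\end{example}

\begin{theorem}\label{sharp}
Let $\C=\mathcal K$ and $\lambda>\omega$, or let $\C=\mathcal H$ and $\lambda>2^\cc$. Then $\C$ is closed in $\Top$ under $\lambda$-directed colimits of monomorphisms, and every countable space in $\C$ is $\lambda$-generated in $\C$.
\end{theorem}

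\begin{proof}
Let $Z=\bigcup Z_i$ be such a colimit in $\Top$, and let $B\subseteq Z$ be countable. We first find an index $i$ with $B\subseteq Z_i$ such that every ultrafilter on $B$ that converges in some $Z_j$, $j\ge i$, already converges in $Z_i$.

In the case of $\mathcal K$, any $i$ with $B\subseteq Z_i$ will do. In the case of $\mathcal H$, start from such an index. For each ultrafilter on $B$ that converges at some later stage, choose one such stage. At most $2^\cc<\lambda$ indices are involved, and we let $i$ be an upper bound of them.

The connecting maps are continuous, and limits of ultrafilters on $B$ are unique at each stage. Hence an ultrafilter on $B$ has the same set of limits in all $Z_j$, $j\ge i$. The closure of a set $A\subseteq B$ in $Z_j$ consists of the limits of the ultrafilters on $B$ that contain $A$. So this closure is independent of $j\ge i$. It is therefore closed in $Z$, and it is the closure of $A$ in $Z$.

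An ultrafilter converges to a point precisely when the point lies in the closure of each of its members. Thus the ultrafilters on $B$ have the same limits in $Z$ as in $Z_i$. As $B$ was arbitrary, $Z\in\C$. Furthermore, $Z$ and $Z_i$ induce the same topology on $B$. Taking for $B$ the image of a continuous map from a countable space into $Z$, we see that this map factorizes continuously through $Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Item (1) follows from Theorem \ref{finite} and the case $\C=\mathcal K$ of Theorem \ref{sharp}. Item (2) follows from Theorem \ref{epi} and the case $\C=\mathcal H$.
\end{proof}

\begin{remark}
The proof for $\mathcal H$ works with any infinite cardinal $\mu$ in place of $\aleph_0$, provided that $\lambda>2^{2^\mu}$. Hence every Hausdorff space is $\lambda$-generated, for large enough $\lambda$, in some epireflective subcategory between $\Haus$ and $\Top_1$. By Theorem \ref{A}, only discrete spaces can be $\lambda$-generated in $\Top_1$, and only the empty one in $\Haus$.
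\end{remark}

\begin{thebibliography}{99}

\bibitem{AHS} J. Ad\'amek, H. Herrlich and G. E. Strecker, \emph{Abstract and Concrete Categories}, Wiley, New York, 1990.

\bibitem{AHRT} J. Ad\'amek, M. Hu\v{s}ek, J. Rosick\'y and W. Tholen, Smallness in topology, \emph{Quaest. Math.} (2023), doi:10.2989/16073606.2023.2247720; arXiv:2302.00050.

\bibitem{DG} D. Dikranjan and E. Giuli, Ordinal invariants and epimorphisms in some categories of weak Hausdorff spaces, \emph{Comment. Math. Univ. Carolin.} 27 (1986), 395--417.

\bibitem{DI} D. Dugger and D. C. Isaksen, Topological hypercovers and $\mathbb A^1$-realizations, \emph{Math. Z.} 246 (2004), 667--689.

\bibitem{Du} J. Dugundji, \emph{Topology}, Allyn and Bacon, Boston, 1966.

\bibitem{GU} P. Gabriel and F. Ulmer, \emph{Lokal pr\"asentierbare Kategorien}, Lecture Notes in Math. 221, Springer, 1971.

\bibitem{He} H. Herrlich, Separation axioms and direct limits, \emph{Canad. Math. Bull.} 12 (1969), 337--338.

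\bibitem{Ho} M. Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Hu} M. Hu\v{s}ek, Small objects in Top and final generation by large topologies, \emph{Comment. Math. Univ. Carolin.} 66 (2025), 103--119.

\bibitem{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Mi} A. S. Mi\v{s}\v{c}enko, Finally compact spaces, \emph{Soviet Math. Dokl.} 3 (1962), 1199--1202.

\bibitem{NW} L. D. Nel and R. G. Wilson, Epireflections in the category of T$_0$-spaces, \emph{Fund. Math.} 75 (1972), 69--74.

\bibitem{Q} D. Quillen, \emph{Homotopical Algebra}, Lecture Notes in Math. 43, Springer, 1967.

\end{thebibliography}

\end{document}
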